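\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}

\title{Sharp Bounds for the Random Tur\'an Number of Theta Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G_{n,p},F)$ be the size of a largest $F$-free subgraph of $G_{n,p}$. McKinley and Spiro determined this quantity up to polylogarithmic factors when $F$ is a theta graph $\theta_{a,b}$ with $a$ large in terms of $b$. We determine it up to a constant factor for every $p$. Our upper bound holds for all $a,b\ge2$, and it is also tight for every $p$ when $b\in\{2,3,5\}$. In particular, we obtain the order of magnitude at all densities for $C_4$, $C_6$, $C_{10}$ and $K_{2,t}$. The proof combines an entropy argument with a structure theorem for weighted graphs in which balanced supersaturation fails.
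\end{abstract}

\section{Introduction}

For a graph $F$, the \emph{random Tur\'an number} $\ex(G_{n,p},F)$ is the largest number of edges in an $F$-free subgraph of the binomial random graph $G_{n,p}$. At $p=1$ it is the Tur\'an number $\ex(n,F)$. For non-bipartite $F$ its asymptotics were found by Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. The bipartite case is far less well understood.

This paper concerns the \emph{theta graph} $\theta_{a,b}$, the union of $a$ internally disjoint paths of length $b$ with the same two ends. Thus $\theta_{2,b}=C_{2b}$ and $\theta_{a,2}=K_{2,a}$. Faudree and Simonovits~\cite{FS} proved $\ex(n,\theta_{a,b})=O(n^{1+1/b})$, and Conlon~\cite{Con} proved a matching lower bound for $a$ large in terms of $b$. Throughout we write
\[p_0=n^{-\frac{a(b-1)}{ab-1}},\]
and we abbreviate ``with probability tending to $1$'' to w.h.p. For $n^{-2}\ll p\le p_0$, the deletion method gives $\ex(G_{n,p},\theta_{a,b})=\Theta(pn^2)$ w.h.p., so the range of interest is $p\ge p_0$.

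Even cycles were studied first, by F\"uredi~\cite{Fur} and by Haxell, Kohayakawa and {\L}uczak~\cite{HKL}. Kohayakawa, Kreuter and Steger~\cite{KKS} showed that w.h.p.
\[\ex(G_{n,p},C_{2b})=\Theta\big(p_0n^2(\log(p/p_0))^{1/(2b-1)}\big)\qquad\text{if }2\le p/p_0\le n^{1/(2b-1)^2}.\]
Morris and Saxton~\cite{MS} treated all $p$, for $C_{2b}$ and for $K_{s,t}$, at the cost of logarithmic factors. Polynomially weaker bounds for general theta graphs follow from work of Corsten and Tran~\cite{CT} and of Jiang and Longbrake~\cite{JL}. The best result for theta graphs is the following, in which the lower bound for large $p$ is due to Spiro~\cite{Spi}.

\begin{thm}[McKinley and Spiro~\cite{McS}]\label{thm:old}
If $a$ is sufficiently large in terms of $b\ge2$, then w.h.p.
\[\ex(G_{n,p},\theta_{a,b})=\begin{cases}
\Theta(p^{1/b}n^{1+1/b})& p\ge n^{-\frac{b-1}{ab-1}}(\log n)^{2b},\\
p_0n^2(\log n)^{O(1)}& p_0\le p\le n^{-\frac{b-1}{ab-1}}(\log n)^{2b}.
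\end{cases}\]
\end{thm}

The upper bounds in \cite{McS} require $a\ge100$ when $b\ge3$, and the factor $(\log n)^{O(1)}$ is only located between a constant and $(\log n)^2$. We remove the restriction on $a$ from the upper bounds and determine this factor.

\begin{thm}\label{thm:main}
Let $a,b\ge2$ and $p_1=n^{-\frac{b-1}{ab-1}}(\log n)^{\frac{b}{ab-1}}$. Then w.h.p.
\[\ex(G_{n,p},\theta_{a,b})=\begin{cases}
O\big(p^{1/b}n^{1+1/b}\big)& p\ge p_1,\\[2pt]
\Theta\big(p_0n^2(\log (2p/p_0))^{\frac1{ab-1}}\big)& p_0\le p\le p_1.
\end{cases}\]
If $a$ is sufficiently large in terms of $b$, or if $b\in\{2,3,5\}$, then the first bound is also tight for all $p\ge p_1$.
\end{thm}

As far as we know, this is the first time that the order of $\ex(G_{n,p},F)$ has been found at all densities for a bipartite graph $F$ containing a cycle. For example, for every $p\ge n^{-2/3}$ we have w.h.p.
\[\ex(G_{n,p},C_4)=\Theta\Big(n^{4/3}\big(\log(2pn^{2/3})\big)^{1/3}+p^{1/2}n^{3/2}\Big).\]
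For the remaining pairs $(a,b)$ we do not prove a matching lower bound above $p_1$. At $p=1$ such a bound would include the open problem of showing $\ex(n,C_8)=\Omega(n^{5/4})$.

\subsection{Proof Outline}
The lower bounds come from known constructions, so we only discuss the upper bound.

\subsubsection{Previous Ideas}
The proofs in \cite{MS,McS} first establish balanced supersaturation: every sufficiently dense graph contains many well-spread copies of $\theta_{a,b}$. They then apply the container theorem~\cite{BMS,ST} repeatedly. This loses logarithms in two ways. About $\log n$ rounds are needed, each with a fingerprint of about $p_0n^2$ edges, and each fingerprint edge contributes about $\log n$ to the exponent in the union bound.

\subsubsection{New Ideas}
\textbf{Conditional Probabilities.} Let $G$ be a large $\theta_{a,b}$-free subgraph of $G_{n,p}$. We reveal a random set $T$ of its edges, and give every other pair its conditional probability of lying in $G$. We show that balanced supersaturation fails in this weighted graph. All edges of $T$ are used together, which gives the exponent $1/(ab-1)$. We choose $|T|$ by an entropy decrement, as in the pinning lemma (see \cite{Mon}, and \cite{KS} for a related application). The induction that follows is modelled on the container algorithm.

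\textbf{Closed Walks.} We show that a weighted graph in which balanced supersaturation fails has few closed walks of length $2b$, and hence that most of its weight lies on few edges. This replaces the case analysis of \cite{MS,McS} and works for every $a$. Comparing closed walks of different lengths is an idea of Janzer~\cite{Jan}.

\textbf{Twins.} Near $p_1$, even a single union bound over $T$ is too expensive. Here we show that failure of balanced supersaturation forces the weighted graph to resemble a blow-up. A blow-up has a much shorter description than $T$, and we take the union bound over these descriptions instead. The proof uses conditionally independent copies of a random walk, as in entropy proofs of cases of Sidorenko's conjecture~\cite{Sze}.

\subsection{Organization and Notation}
Section~\ref{sec:prelim} contains the definitions. Sections~\ref{sec:walks} and~\ref{sec:structure} treat weighted graphs, and Section~\ref{sec:entropy} gives the entropy argument. We prove Theorem~\ref{thm:main} in Section~\ref{sec:finish} and end with open problems.

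We fix $a,b\ge2$ and write $\theta=\theta_{a,b}$ and $r=ab$. Graphs on $[n]$ are identified with their edge sets, logarithms are natural, and $n$ is sufficiently large. Implicit constants depend on $a,b$, and from Section~\ref{sec:entropy} on also on a constant $\kappa$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Key Definitions}
The parameter $d$ will be a bound on degrees. Put
\[q=\frac{d^b}{n},\qquad \lambda=\frac{d^{r-1}}{n^{a-1}}=d^{b-1}q^{a-1},\qquad L=\exp\big((\log\log n)^2\big).\]
In a random graph of degree $d$, a pair of vertices is joined by about $q$ paths of length $b$ on average, and an edge lies in about $\lambda$ copies of $\theta$. We always assume $\lambda\ge1$. Then $d\ge n^{1/r}$, and
\begin{equation}\label{eq:room}
d^{b-1}q^{j-1}=d^{\frac{(b-1)(a-j)}{a-1}}\lambda^{\frac{j-1}{a-1}}\ge d^{1/a}\qquad(1\le j<a).
\end{equation}

A \emph{weighted graph} $A$ is a symmetric non-negative $n\times n$ matrix with zero diagonal. Its edges are the pairs of positive weight, its degrees are the row sums, and $\|A\|$ is the total weight of its edges. A subgraph is obtained by setting some weights to zero. For a set $\sigma$ of pairs let $A(\sigma)=\prod_{e\in\sigma}A(e)$. The \emph{weight} of a family $\cC$ of such sets is $\sum_{\sigma\in\cC}A(\sigma)$.

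The following definition is our way of saying that balanced supersaturation fails.

\begin{defn}
A weighted graph $A$ with weights at most $1$ and degrees at most $d$ is \emph{$(R,\Lambda)$-blocked} if there is a family $\cC$ of sets of between $2$ and $r$ edges such that every copy of $\theta$ in $A$ contains a member of $\cC$, and every edge $e$ of $A$ satisfies
\[\sum_{\sigma\in\cC:\ e\in\sigma,\ |\sigma|=k}A(\sigma\setminus\{e\})\le\begin{cases}R&2\le k<r,\\ \Lambda&k=r.\end{cases}\]
\end{defn}

This property passes to subgraphs. In Sections~\ref{sec:walks} and~\ref{sec:structure}, ``blocked'' means $(R,\Lambda)$-blocked, and we assume
\begin{equation}\label{eq:standing}
1/L\le\delta\le\delta_0,\qquad 1\le R\le L,\qquad \Lambda\le\delta^{3r}\lambda,
\end{equation}
where $\delta_0=\delta_0(a,b)>0$ is a sufficiently small constant.

\subsection{Two Lemmas}
For discrete random variables $U,V$, we write $\Pr[U\mid V]$ for the conditional probability of the value taken by $U$, given the value taken by $V$. This is itself a random variable.

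\begin{lem}\label{lem:gibbs}
For every non-negative function $F$, with the convention $0/0=0$,
\[\E\left[\frac{F(U,V)}{\Pr[U\mid V]\sum_uF(u,V)}\right]\le1.\]
In particular, $\E\big[\Pr[U\mid V]/\Pr[U\mid V,W]\big]\le1$.
\end{lem}
\begin{proof}
Condition on $V$ and sum over the values of $U$.
\end{proof}

Let $\chi$ be a random homomorphism from $\theta$ to $A$. For $J\subseteq E(\theta)$, let $\chi_J$ be its restriction to the vertices of $J$, and let $A(\chi_J)=\prod_{f\in J}A(\chi(f))$.

\begin{lem}\label{lem:hit}
Let $A$ be $(R,\Lambda)$-blocked by $\cC$, let $e\in J\subseteq E(\theta)$ with $|J|\ge2$, and let $M>0$. The probability that $\chi$ is injective, $\chi(J)\in\cC$ and $\Pr[\chi_J\mid\chi_e]\le A(\chi_{J\setminus\{e\}})/M$ is $O(R/M)$ if $|J|<r$, and $O(\Lambda/M)$ if $|J|=r$.
\end{lem}
\begin{proof}
Condition on $\chi_e$ and sum over the members of $\cC$ containing $\chi(e)$. Each arises from $O(1)$ values of $\chi_J$.
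\end{proof}

\section{Counting Closed Walks}\label{sec:walks}

\begin{prop}\label{prop:trace}
There is a constant $C$ such that the following holds. If $A$ is blocked, $\|A\|\ge\delta nd$, and all weights are at most $\mu\le1$, then $\tr A^{2t}\le(CR)^{b-1}n\mu d^t$ for $1\le t\le b$.
\end{prop}

\begin{proof}
Write $Z=\tr A^{2b}=n\mu d^b\beta^{b-1}$. Since $\tr A^2\le n\mu d$ and $\tr A^{2t}$ is log-convex in $t$, it suffices to show $\beta=O(R)$. We may assume $\beta\ge1$. The largest eigenvalue of $A$ is at least its average degree, so
\begin{equation}\label{eq:Z}
Z\ge(2\delta d)^{2b}.
\end{equation}

Choose $(u,v)$ with probability $A^b(u,v)^2/Z$. Then choose $a$ independent walks of length $b$ from $u$ to $v$, each with probability proportional to the product of its weights. This gives a random homomorphism $\chi$. Any two of its paths form a closed walk $x_0x_1\cdots x_{2b}$ whose probability is proportional to its weight, so its law is invariant under rotations and reflections. We call $b$ consecutive edges of this walk a \emph{half}.

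Write $X\lesssim Y$ if for each $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(a,b)$ with $\Pr[X>C_\varepsilon Y]\le\varepsilon$. This relation is preserved under products, and it follows from $\E[X/Y]=O(1)$. In particular $\Pr[U\mid V]\lesssim\Pr[U\mid V,W]$.

\begin{claim}\label{cl:partial}
If $I$ is a non-empty proper subset of the edges of one path, then $\Pr[\chi_I\mid u,v]\lesssim A(\chi_I)/\beta$.
\end{claim}
\begin{proof}
The edges of the path outside $I$ form $g\ge1$ maximal subpaths, which we call gaps. Let $X$ be the product over the gaps of $A^t(y,z)$, where $t$ is the length of the gap and $y,z$ are the images of its ends. Then $\Pr[\chi_I\mid u,v]=A(\chi_I)X/A^b(u,v)$, and
\[\E\big[X/A^b(u,v)\big]\le\frac1Z\sum_{u,v,\chi_I}A(\chi_I)X^2.\]
Define $\beta_y$ by $A^{2b}(y,y)=\mu d^b\beta_y^{b-1}$, so that $\sum_y\beta_y^{b-1}=n\beta^{b-1}$. By the spectral theorem $A^{2t}(y,y)$ is log-convex in $t$, and $A^2(y,y)\le\mu d$. Hence
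\[\sum_zA^t(y,z)^2=A^{2t}(y,y)\le\mu d^t\beta_y^{t-1}\qquad(1\le t\le b).\]
In each term of the sum over $u,v,\chi_I$, select a vertex $y$ maximizing $\beta_y$. Fix $y$ and its position on the path, and sum over the other vertices, starting with those farthest from it. An edge of $I$ contributes a factor of at most $d$, and a gap of length $t$ at most $\mu d^t\beta_y^{t-1}$. As $0\le b-|I|-g\le b-2$, H\"older's inequality bounds the sum by
\[(b+1)\mu^gd^b\sum_y\beta_y^{b-|I|-g}\le(b+1)n\mu d^b\beta^{b-2}=(b+1)Z/\beta.\qedhere\]
\end{proof}

By symmetry, the claim applies to any half, conditioned on the opposite half. Any two vertices of $\theta$ appear as $x_i,x_j$ on a cycle. One of the two halves whose second vertex is $x_j$ does not have $x_i$ in its interior. Applying the claim to the first edge of that half gives $\Pr[x_j\mid x_i]\lesssim1/\beta$. So $\chi$ is injective with probability as close to $1$ as we like, provided $\beta$ is a large enough constant.

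Now let $J\subseteq E(\theta)$ with $|J|\ge2$, and suppose that $J$ contains exactly $j$ complete paths. We show that for some $e\in J$,
\begin{equation}\label{eq:spread}
\Pr[\chi_J\mid\chi_e]\lesssim\frac{A(\chi_{J\setminus\{e\}})}{M},\qquad\text{where }M=\begin{cases}\beta&j\le1,\\ \delta^{2r}d^{b-1}q^{j-1}&j\ge2.\end{cases}
\end{equation}

Suppose $j\le1$. Take a path meeting $J$, the complete one if there is one, and let $e=x_{i-1}x_i$ be its first edge in $J$. Its other edges in $J$ form a proper subset of the half $x_i\cdots x_{i+b}$, and $e$ lies in the opposite half. Reveal these edges, and then the edges of $J$ on each further path in turn. By Claim~\ref{cl:partial}, each non-empty group has conditional probability $\lesssim1/\beta$ times its weight. There is at least one such group, so \eqref{eq:spread} holds.

Suppose $j\ge2$, and let $e=x_0x_1$ lie on a cycle contained in $J$. We have $\E[1/A^{2b-1}(x_1,x_0)]\le nd/Z$ and $\E[1/A^b(u,v)]\le nd^b/Z$. By \eqref{eq:Z},
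\[\delta^{2b}d^{b-1}q\lesssim A^{2b-1}(x_1,x_0),\qquad\delta^{2b}q\lesssim A^b(u,v).\]
Given $\chi_e$, the rest of the cycle has probability equal to its weight divided by $A^{2b-1}(x_1,x_0)$. Each further complete path has probability equal to its weight divided by $A^b(u,v)$. Applying Claim~\ref{cl:partial} to the incomplete paths gives \eqref{eq:spread}.

Finally, suppose that $\beta/R$ is a sufficiently large constant or more. Then $R/M$ is small for $j\le1$. It is $o(1)$ for $2\le j<a$ by \eqref{eq:room}, and for $j=a$ we have $\Lambda/M\le\delta_0^r$ by \eqref{eq:standing}. By Lemma~\ref{lem:hit} and a union bound over $J$, with positive probability $\chi$ is injective and its image contains no member of $\cC$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:light}
If $A$ is blocked, then its edges of weight less than $q\delta^{2b}(CR)^{1-b}$ have total weight less than $\delta nd$.
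\end{cor}
\begin{proof}
Otherwise apply Proposition~\ref{prop:trace} to these edges with $\mu=\min\{1,q\delta^{2b}(CR)^{1-b}\}$. This gives $\tr A^{2b}\le(\delta d)^{2b}$, contradicting \eqref{eq:Z}.
\end{proof}

\section{The Structure of Blocked Graphs}\label{sec:structure}

Corollary~\ref{cor:light} says that most of the weight of a blocked graph lies on about $nd/q$ edges. We now show that, when $\lambda$ is small and no weight is much larger than $q$, these edges can be covered by a graph from a short list.

\begin{prop}\label{prop:structure}
There are constants $c,C>0$ such that the following holds whenever $\lambda\le L\le K\le n^c$. There is a family $\cS$ of at most $\exp(n^{1-c}d)$ graphs, each with at most $K^Cnd/q$ edges, such that every blocked graph with weights at most $Kq$ has all but $O(\delta nd)$ of its weight on some member of $\cS$.
\end{prop}

In this section put $\Delta=1/q$, $s=\log\Delta$ and $D=\log d$. Then $\log n=bD+s$ and $(b-1)D-(a-1)s=\log\lambda\in[0,\log L]$, so
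\begin{equation}\label{eq:sD}
s,D\ge(\log n)/(ar).
\end{equation}
In particular $Kq\le1$ if $c$ is small.

Let $C_1$ be a large constant. Two vertices, possibly equal, are \emph{twins} if they have at least $d\Delta K^{-C_1}$ common neighbors. An ordered edge $(y,x)$ is \emph{good} if $y$ has at least $\Delta K^{-C_1}$ neighbors that are twins of $x$.

\begin{lem}\label{lem:twins}
Let $B$ be blocked with $\|B\|\ge\delta nd$. Suppose that every non-isolated vertex has degree at least $\delta d$, and that every edge has weight in $[K^{-3b}q,Kq]$. Then an ordered edge of $B$, chosen with probability proportional to its weight, is good with probability at least $0.9$.
\end{lem}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $A$ be as in the statement. By Corollary~\ref{cor:light} we may delete the edges of weight less than $K^{-3b}q$, and we may then assume $\|A\|\ge\delta nd$. Proposition~\ref{prop:trace} gives $\tr A^4\le K^{O(1)}nqd^2$, so $A$ has at most $K^{O(1)}n\Delta$ pairs of twins. For a suitable constant $C_2$, at most $\delta n$ vertices have more than $K^{C_2}\Delta$ twins. Discard these vertices, losing weight at most $\delta nd$. For each remaining $x$, let $W(x)$ be the set of remaining vertices that were twins of $x$. This relation is symmetric.

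Call an edge $xy$ \emph{dense} if at least $\Delta^2K^{-C_3}$ pairs in $W(x)\times W(y)$ are edges, where $C_3$ is a large constant. We claim that the other edges have total weight less than $2\delta nd$. If not, repeatedly deleting vertices of degree less than $\delta d$ from them leaves a graph $B$ as in Lemma~\ref{lem:twins}. At least $0.8$ of its weight, and hence a $K^{-O(1)}$ fraction of its edges, is good in both directions. Each such edge $yx'$ is the middle edge of at least $\Delta^2K^{-2C_1}$ walks $xyx'y'$ in $B$ with $x'\in W(x)$ and $y'\in W(y)$. By averaging, some edge $xy$ of $B$ is the first edge of $\Delta^2K^{-O(1)}$ such walks. This edge is dense, a contradiction.

Let $S,S'$ be independent random sets containing each remaining vertex with probability $K^{C_2+C_3+1}/\Delta$. Let $Y$ be the set of pairs in $S\times S'$ that are edges, and let
\[\Omega'=\bigcup_{(z,z')\in Y}\{xy:\ x\in W(z),\ y\in W(z'),\ x\ne y\}.\]
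If $xy$ is dense, then at least $\frac12\Delta K^{-C_2-C_3}$ vertices of $W(x)$ each have at least this many neighbors in $W(y)$. So $xy\in\Omega'$ with probability at least $1-2\ee^{-K/2}\ge1-n^{-3}$. Since $A$ has at most $K^{O(1)}nd\Delta$ edges, Markov's inequality gives a choice of $S,S'$ for which $\Omega'$ contains every dense edge and
\[|S|+|S'|\le K^{O(1)}n/\Delta,\qquad|Y|\le K^{O(1)}nd/\Delta.\]
Then $|\Omega'|\le K^{O(1)}nd\Delta$. The graph $\Omega'$ is determined by $Y$ and the sets $W(z)$ for $z\in S\cup S'$, that is, by a list of $K^{O(1)}(n+nd/\Delta)$ pairs of vertices. By \eqref{eq:sD} there are at most $\exp(n^{1-c}d)$ such lists if $c$ is small.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:twins}}

Let $P$ be the transition matrix of the random walk on the non-isolated vertices of $B$, and let $\pi$ be its stationary law. Up to factors $K^{O(1)}$, we have $\pi(x)=1/n$, $P(x,y)=\ee^{-D-s}$ on edges, and $P^t(x,y)=P^t(y,x)$.

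Write $X\preceq Y$ if $X\le Y+O(\log K)$ with probability $1-o(1)$, and write $X\approx Y$ if also $Y\preceq X$. Let $h(U\mid V)=-\log\Pr[U\mid V]$. These random variables are non-negative and obey the chain rule exactly. Lemma~\ref{lem:gibbs} and Markov's inequality give
\begin{equation}\label{eq:G}
\log F(U,V)+h(U\mid V)\preceq\log\sum_uF(u,V).
\end{equation}
We often use two special cases: $h(U\mid V,W)\preceq h(U\mid V)$, and $h(U\mid V)\preceq\log|\Sigma|$ on the event that $U$ lies in a set $\Sigma$ determined by $V$.

By Proposition~\ref{prop:trace}, if $w$ has law $\pi$ and $1\le t\le b$, then
\begin{equation}\label{eq:L2}
\E\sum_yP^t(w,y)^2\le K^{O(1)}\ee^{-tD-s}.
\end{equation}
Let $x_0\cdots x_b$ be a stationary walk, and for $i<j$ put
\[\xi(i,j)=h(x_j\mid x_i)-(j-i)D-s.\]
The left side of \eqref{eq:L2} equals $\E P^t(x_0,x_t)$, so $\xi(i,j)\succeq0$. Also $\xi(i,i+1)\approx0$, and $\xi(0,b)\approx0$ since $h(x_b\mid x_0)\preceq\log n$. For $S\subseteq\{1,\dots,b-1\}$, the Markov property gives
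\begin{equation}\label{eq:bridge}
h\big((x_i)_{i\in S}\mid x_0,x_b\big)\approx|S|s+\sum\xi(i,j)\succeq|S|s,
\end{equation}
where the sum is over consecutive elements $i<j$ of $S\cup\{0,b\}$.

Add $a-1$ further copies of the walk, all conditionally independent given $(x_0,x_b)$. This gives a random homomorphism $\chi$ from $\theta$ to $B$. For two of its paths $x,x'$ define
\[\gamma=h(x_1'\mid x_0,x_1)-s,\]
which is $\succeq0$ by \eqref{eq:bridge}. Reversing all paths does not change the law of $\chi$. Put $\varepsilon=100^{-a}/2$.

\begin{claim}\label{cl:cherry}
With probability at least $1-\varepsilon$, some two paths, possibly after both are reversed, have $\gamma\le O(\log K)$.
\end{claim}
\begin{proof}
The images $w,w'$ of two distinct vertices of $\theta$ satisfy $h(w'\mid w)\succeq s$, by $\xi\succeq0$ or by \eqref{eq:bridge}. So $\chi$ is injective with probability $1-o(1)$, in which case $\chi(J)\in\cC$ for some $J$. We consider each $J$ in turn.

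Suppose $J=E(\theta)$, and let $e$ be the first edge of a path. With probability at least $1-\varepsilon/4$ we have $P^b(x_0,x_b)\ge\varepsilon/(4n)$, and then
\[\Pr[\chi_J\mid\chi_e]\le\frac{B(\chi_{J\setminus\{e\}})(4n/\varepsilon)^{a-1}}{(\delta d)^{r-1}}=O\left(\frac{B(\chi_{J\setminus\{e\}})}{\delta^r\lambda}\right).\]
By Lemma~\ref{lem:hit} and \eqref{eq:standing}, this $J$ accounts for probability at most $\varepsilon/2$.

Now let $2\le k=|J|<r$, and define the \emph{gain} of $J$ to be $h(\chi_J)-(\log n+D+ks)$. For $e\in J$ we have $h(\chi_e)\approx\log n+D+s$ and $-\log B(\chi_{J\setminus\{e\}})\approx(k-1)s$. So by Lemma~\ref{lem:hit} with $M=K^2$, there is only probability $o(1)$ that $\chi(J)\in\cC$ and the gain exceeds a large constant times $\log K$.

Let $k_i$ be the number of edges of $J$ on the $i$th path. These edges touch at least $k_i$ internal vertices of the path if $k_i<b$, and $k_i-1$ if $k_i=b$.

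If $J$ touches both ends of the paths and contains $j<a$ complete paths, then \eqref{eq:bridge} gives $h(\chi_J)\succeq2\log n+(k-j)s$. The gain is therefore $\succeq(b-1)D-(j-1)s\ge s$.

Otherwise, by symmetry, $J$ avoids the end mapped to $x_b$, and it contains no complete path. Order the paths so that $k_1\ge1$. The vertices of $J$ on the first path contribute $\succeq\log n+k_1(D+s)$, since $\xi\succeq0$. By \eqref{eq:bridge}, each internal vertex of $J$ on another path contributes $\succeq s$. So the gain is $\succeq D$ if we can arrange $k_1\ge2$. If all $k_i\le1$ and some edge of $J$ avoids both ends, we take a different path first. That edge then has two internal vertices, and the gain is $\succeq s$.

By \eqref{eq:sD}, in all these cases the gain exceeds the required multiple of $\log K$ when $c$ is small. The only remaining case is that $J$ is a star centered at an end. Then the gain is $\succeq\gamma$, where $\gamma$ is defined by the paths through two edges of the star. The claim follows.
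\end{proof}

We will use the following observation. Suppose that, with probability at least $1-\varepsilon-o(1)$, at least one of the $a$ paths has a given property. The paths are conditionally independent and identically distributed, so by Jensen's inequality the first path has the property with probability at least $0.99$.

\subsubsection{Case 1: $b=2$}
For two paths $x,x'$, the chain rule and \eqref{eq:bridge} give
\[h(x_2\mid x_1,x_1')\succeq h(x_2\mid x_0,x_1,x_1')=h(x_2\mid x_0,x_1)+h(x_1'\mid x_0,x_1,x_2)-h(x_1'\mid x_0,x_1)\succeq D+s-\gamma.\]
As $x_2$ is a common neighbor of $x_1$ and $x_1'$, these two vertices are twins when $\gamma\le O(\log K)$, outside an event of probability $o(1)$. The same holds for the reversed paths. Since $x_1'$ is a neighbor of $x_0$ and $h(x_1'\mid x_0,x_1)\succeq s$, the edge $(x_0,x_1)$ is then good. Claim~\ref{cl:cherry} and the observation prove the lemma in this case.

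\subsubsection{Case 2: $b\ge3$}
We first show that most walks of length $2$ have small $\xi$. The following inequality lets us shorten a walk.

\begin{claim}\label{cl:pull}
Let $(y,z)$ be a step of the stationary walk, and let $w$ have law $\pi$, with any joint distribution. For $1\le t<b$,
\[h(y\mid w)\preceq-2\log P^t(w,z)+2\big(h(z\mid y)-h(z\mid y,w)\big)-(t+1)D-s.\]
\end{claim}
\begin{proof}
Apply \eqref{eq:G} with $U=z$, $V=(w,y)$ and $F=P^t(w,z)P(z,y)$. This gives
\[\log P^t(w,z)-h(z\mid y)+h(z\mid y,w)\preceq\log P^{t+1}(w,y).\]
Apply it again with $U=y$, $V=w$ and $F=P^{t+1}(w,y)^2$. By \eqref{eq:L2} this gives
\[2\log P^{t+1}(w,y)+h(y\mid w)\preceq-(t+1)D-s.\]
The claim follows from these two inequalities.
\end{proof}

\begin{claim}\label{cl:tight}
With probability at least $0.99$ we have $\xi(1,3)\le O(\log K)$.
\end{claim}
\begin{proof}
Consider two paths $x,x'$, and write $\xi'$ for the quantities defined by $x'$. By \eqref{eq:bridge},
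\[s+\xi'(1,b)\approx h(x_1'\mid x_0,x_b)=h(x_1'\mid x_0,x_1,x_b)\preceq s+\gamma.\]
Thus $\xi'(1,b)\preceq\gamma$. Since $h(x_1\mid x_0,x_1')\approx h(x_1'\mid x_0,x_1)$, we also have $\xi(1,b)\preceq\gamma$.

Taking $(w,y,z)=(x_0,x_{t-1},x_t)$ in Claim~\ref{cl:pull} gives $\xi(0,t-1)\preceq2\xi(0,t)$ for $2\le t<b$. By stationarity and reversibility, the same holds when either end is removed from any subwalk of length between $2$ and $b-1$. If $b\ge4$, then $x_1x_2x_3$ is a subwalk of both $x_1\cdots x_b$ and $x_0\cdots x_{b-1}$. So $\xi(1,3)\preceq2^b\gamma$, whether $\gamma$ is defined from the paths or from their reversals.

If $b=3$, the same conclusion follows once we show $\xi(0,2)\preceq4\gamma$, since reversal exchanges $\xi(0,2)$ and $\xi(1,3)$. We have
\begin{align*}
h(x_3\mid x_2)-h(x_3\mid x_2,x_1')&\preceq h(x_3\mid x_0,x_1,x_2)-h(x_3\mid x_0,x_1,x_2,x_1')\\
&=h(x_1'\mid x_0,x_1,x_2)-h(x_1'\mid x_0,x_1,x_2,x_3)\preceq\gamma.
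\end{align*}
Also $-\log P^2(x_1',x_3)=2D+s+\xi'(1,3)\preceq2D+s+\gamma$. Claim~\ref{cl:pull} with $(w,y,z)=(x_1',x_2,x_3)$ and $t=2$ now gives $h(x_2\mid x_1')\preceq D+s+4\gamma$. Therefore
\[h(x_2\mid x_0)=h(x_2\mid x_0,x_1')+h(x_1'\mid x_0)-h(x_1'\mid x_0,x_2)\preceq(D+s+4\gamma)+(D+s)-s,\]
as required. Claim~\ref{cl:cherry} and the observation complete the proof.
\end{proof}

Now choose $x$ with law $\pi$, and let $y,y',z$ be independent steps from $x$. By Claim~\ref{cl:tight}, with probability at least $0.97$ each of $P^2(y,y')$, $P^2(y,z)$ and $P^2(y',z)$ is at least $\ee^{-2D-s}K^{-O(1)}$. The inequalities below hold on this event, apart from exceptions of probability $o(1)$.

Since $b\ge3$, Proposition~\ref{prop:trace} gives
\[\E P^4(y,y')\le K^{O(1)}\tr(B^6)/(nd^6)\le K^{O(1)}\ee^{-3D-s}.\]
So \eqref{eq:G} with $U=z$ and $F=P^2(y,z)P^2(y',z)$ yields $h(z\mid y,y')\preceq D+s$. Let $x'$ be a copy of $x$ that is conditionally independent of $x$ given $(y,y',z)$. Then
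\[h(x'\mid y,y',z)=h(x'\mid y,y')+h(z\mid x')-h(z\mid y,y')\succeq h(x'\mid y,y')\approx2(D+s)+\log P^2(y,y')\succeq s.\]
Using $h(x'\mid x,y,y')\preceq h(x'\mid y,y')$, we deduce that
\[h(z\mid x,x')\succeq h(z\mid x,x',y,y')=h(z\mid x)+h(x'\mid y,y',z)-h(x'\mid x,y,y')\succeq D+s.\]
Hence $x$ and $x'$ are twins. Finally, $x'$ is a neighbor of $y$ and $h(x'\mid x,y)\succeq h(x'\mid y,y',z)\succeq s$, so $(y,x)$ is good. This happens with probability at least $0.97-o(1)$, which proves Lemma~\ref{lem:twins}.\qed

\section{From $\theta$-free Graphs to Blocked Graphs}\label{sec:entropy}

\begin{prop}\label{prop:entropy}
Fix $\kappa\ge1$. Let $G$ be a random $\theta$-free graph on $[n]$ with exactly $m\ge nd/(2\kappa)$ edges and maximum degree at most $d$. Suppose that $G$ always lies in a fixed graph with at most $\omega nd/p$ edges, and that $\Pr[G=G_0]\le(\ee p)^m$ for every $G_0$. Let $g=\log\omega\ge1$, and let $\delta\ge g/L$ be sufficiently small in terms of $a,b,\kappa$.

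Then there is an integer $i\in[\delta^2m,2\delta^2m]$ with the following property. Let $T$ be a uniformly random set of $i$ edges of $G$, and let $A_T(e)=\Pr[e\in G\setminus T\mid T]$. With probability $1-O(\delta)$, one can delete edges of total weight $O(\delta m)$ from $A_T$ to obtain an $(R,\Lambda)$-blocked graph, where $R=(g/\delta)^{O(1)}$ and $\Lambda=g\delta^{-O(1)}$.
\end{prop}

\subsection{Choosing $i$}
List the edges of $G$ in uniformly random order as $X_1,\dots,X_m$. Let $T_t=\{X_1,\dots,X_t\}$, let $\nu_t$ be the law of $X_{t+1}$ given $T_t$, and put $A_t=m\nu_t$. Note that $A_{T_t}=(m-t)\nu_t\le A_t$.

Let $H_t=H(X_{t+1}\mid T_t)$ be the Shannon conditional entropy. By exchangeability, for $t\le t'<m$,
\[H_t-H_{t'}=\E\,\mathrm{KL}(\nu_{t'}\,\|\,\nu_t)\ge0,\qquad H_t-H_{t+1}=I(X_{t+1};X_{t+2}\mid T_t).\]
We have $H_0\le\log(m/p)+O(g)$ and $\sum_{t<m}H_t=H(G)+\log m!\ge m(\log(m/p)-2)$. As $H_t$ is non-increasing, it follows that $H_0-H_{\lfloor m/2\rfloor}=O(g)$.

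Let $\ell=\lceil\delta^6m/g\rceil$. Averaging over $i\in[\delta^2m,2\delta^2m]$, we find an $i$ such that
\begin{equation}\label{eq:MI}
H_t-H_{t+1}=O\big(g/(\delta^2m)\big)\qquad\text{for }t=i,\ i+\ell,\ \dots,\ i+r\ell,
\end{equation}
and $H_i-H_{i+r\ell}=O(g\ell/(\delta^2m))=O(\delta^4)$. By Pinsker's inequality,
\begin{equation}\label{eq:TV}
\E\|\nu_t-\nu_{t'}\|_1=O(\delta^2)\qquad\text{for }i\le t\le t'\le i+r\ell.
\end{equation}

\subsection{Covers}
Let $\cF_j(T)$ be the family of $j$-sets $\sigma$ of pairs, disjoint from $T$, such that $\sigma\cup\tau$ is a copy of $\theta$ for some $\tau\subseteq T$. For $\mathbf c=(c_1,\dots,c_j)$, say that time $t$ is \emph{$\mathbf c$-covered} if there are families $\cC_1,\dots,\cC_j$ such that $\cC_k$ consists of $k$-sets and has $A_t$-weight at most $c_km$, and every member of $\cF_j(T_t)$ contains a member of some $\cC_k$. This event depends only on the set $T_t$.

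\begin{lem}\label{lem:step}
There is a constant $M=M(r)$ such that the following holds. Let $2\le j<r$, $i\le t\le i+(r-1)\ell$ and $\delta\le\alpha\le1\le\Lambda\le R$. Put $R^+=M^2Rm/(\delta^3\ell)$ and
\[\mathbf c=(\alpha,R,\dots,R,\Lambda)\in\mathbb R^j,\qquad\mathbf c^+=(M^2\alpha,R^+,\dots,R^+,M\Lambda/\delta^3)\in\mathbb R^{j+1}.\]
If each of the times $t$ and $t+\ell$ is $\mathbf c$-covered with probability $1-O(\delta)$, then $t$ is $\mathbf c^+$-covered with probability $1-O(\delta)$.
\end{lem}

\begin{proof}
Write $T,A,\nu$ for $T_t,A_t,\nu_t$, and $T',A'$ for $T_{t+\ell},A_{t+\ell}$. Let $\mathcal E$ be the event that $t$ is $\mathbf c$-covered but not $\mathbf c^+$-covered. We must show $\Pr[\mathcal E]=O(\delta)$. The vector $\mathbf c'=(M\alpha,MR,\dots,MR,M\Lambda\ell/(\delta^3m))\in\mathbb R^j$ satisfies
\begin{equation}\label{eq:caps}
c_k\le c_k^+/M,\qquad c_k'\le c_k^+/M,\qquad c_k'\le c_{k+1}^+\ell/m\qquad(1\le k\le j).
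\end{equation}
For a non-negative function $\phi$ on sets, write $\phi[\rho]=\sum_{\sigma\supseteq\rho}\phi(\sigma)$ and $\|\phi\|=\phi[\emptyset]$. Put $\eta=2^{-r}$.

Suppose that $\mathcal E$ holds. Choose $\phi\ge0$ on $\cF_{j+1}(T)$, depending only on $T$, to maximize $\|\phi\|$ subject to
\[\phi[\rho]\le A(\rho)/(c^+_{|\rho|}m)\qquad\text{for }1\le|\rho|\le j+1.\]
By maximality, every member of $\cF_{j+1}(T)$ contains a set $\rho$ for which equality holds. Those of size $k$ have weight at most $2^r\|\phi\|c_k^+m$. Since $t$ is not $\mathbf c^+$-covered, $\|\phi\|>\eta$.

\emph{Building a function on $j$-sets.} Start with $\psi=0$. Call a set $\rho$ with $1\le|\rho|\le j$ \emph{full} if $\psi[\rho]\ge A(\rho)/(c'_{|\rho|}m)$. Call $\sigma\in\cF_{j+1}(T)$ \emph{available} if it contains no full set and no member of $\cF_j(T)$. Reveal $X_{t+1},\dots,X_{t+\ell}$ in turn. When $f$ is revealed, if $\|\psi\|<1$, add $\phi(\sigma)/(\ell\nu(f))$ to $\psi(\sigma\setminus\{f\})$ for every available $\sigma\ni f$. Outside $\mathcal E$ we set $\psi=0$.

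One step increases $\|\psi\|$ by at most $1/(c_1^+\ell)\le1/(\delta\ell)\le1$. It does not increase $\psi[\rho]$ if $\rho$ is full, and otherwise increases it by at most $A(\rho)/(c^+_{|\rho|+1}\ell)$. So by \eqref{eq:caps} we always have
\begin{equation}\label{eq:psi}
\|\psi\|\le2,\qquad\psi[\rho]\le2A(\rho)/(c'_{|\rho|}m).
\end{equation}

\emph{Lower bound.} While $\|\psi\|<1$, the full $k$-sets have weight at most $2^rc_k'm$. By \eqref{eq:caps} and the $\mathbf c$-cover of $\cF_j(T)$, the unavailable sets then have $\phi$-mass at most $r(2^r+1)/M\le\eta/2$. So the next increment of $\|\psi\|$ would have mean at least $\eta/(2\ell)$ if $f$ had law $\nu$. Its actual conditional law is $\nu_{t'}$ for some $t\le t'<t+\ell$, which changes the mean by at most $\|\nu_{t'}-\nu\|_1/(\delta\ell)$. Summing over the steps and using \eqref{eq:TV}, the final $\psi$ satisfies
\[\E\|\psi\|\ge\frac\eta2\Pr\big[\mathcal E,\ \|\psi\|<1\big]-O(\delta).\]
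Since $\Pr[\|\psi\|\ge1]\le\E\|\psi\|$, we get
\begin{equation}\label{eq:lower}
\E\|\psi\|\ge\frac\eta4\Pr[\mathcal E]-O(\delta).
\end{equation}

\emph{Upper bound.} Let $Z=\{e:A'(e)<A(e)/2\}$, which contains $T'\setminus T$. Its $A$-weight is at most $2m\|\nu_{t+\ell}-\nu\|_1$, so by \eqref{eq:TV} it is at most $\delta m$ with probability $1-O(\delta)$.

When $t+\ell$ is $\mathbf c$-covered, fix a cover $\cC_1',\dots,\cC_j'$ depending only on the set $T'$. Let $\mathcal N=\cC_j'\cap\cF_j(T')\setminus\cF_j(T)$. Given $T'$, the set $T'\setminus T$ is a uniformly random $\ell$-subset of $T'$. For each member of $\cF_j(T')$, fix a set $\tau\subseteq T'$ completing it to a copy of $\theta$. It can lie outside $\cF_j(T)$ only if $\tau$ meets $T'\setminus T$, which has probability at most $r\ell/(\delta^2m)$. By Markov's inequality, the $A'$-weight of $\mathcal N$ is at most $\Lambda\ell/\delta^3$ with probability $1-O(\delta)$.

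Suppose that $t+\ell$ is $\mathbf c$-covered and both weight bounds hold. A set in the support of $\psi$ that avoids $Z$ lies in $\cF_j(T')\setminus\cF_j(T)$. It therefore contains a member $\rho$ of $\cC_1'\cup\dots\cup\cC_{j-1}'\cup\mathcal N$, and $A(\rho)\le2^rA'(\rho)$. By \eqref{eq:psi} and the definition of $\mathbf c'$, we get $\|\psi\|\le(2+r2^{r+1})/M\le\eta/8$. Hence $\E\|\psi\|\le\frac\eta8\Pr[\mathcal E]+O(\delta)$. Together with \eqref{eq:lower} this gives $\Pr[\mathcal E]=O(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Since $G$ is $\theta$-free, $\{X_{t+1},X_{t+2}\}$ never lies in $\cF_2(T_t)$. If a law $\mu$ gives mass zero to a set $S$, then $\mathrm{KL}(\mu\,\|\,\mu')\ge-\log(1-\mu'(S))\ge\mu'(S)$. So the expected $A_t$-weight of $\cF_2(T_t)$ is at most $m^2(H_t-H_{t+1})$. By Markov's inequality, each time in \eqref{eq:MI} is $(\delta,g/\delta^3)$-covered with probability $1-O(\delta)$.

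Apply Lemma~\ref{lem:step} for $j=2,\dots,r-1$, starting with $R=\Lambda=g/\delta^3$ and losing the last time at each stage. We find that, with probability $1-O(\delta)$, time $i$ is $(c_1,\dots,c_r)$-covered with $c_1=O(\delta)$, $c_r=g\delta^{-O(1)}$ and all other $c_k=(g/\delta)^{O(1)}$.

Every copy of $\theta$ in $A_T$ belongs to $\cF_r(T)$. Delete the edges in $\cC_1$, and each edge $e$ for which $\sum_{\sigma\in\cC_k,\,e\in\sigma}A_i(\sigma\setminus\{e\})>c_k/\delta$ for some $k\ge2$. This removes weight $O(\delta m)$. As $A_T$ has weights at most $1$ and degrees at most $d$, what remains is blocked by $\cC_2\cup\dots\cup\cC_r$.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:finish}

We first prove the upper bound for subgraphs whose maximum and average degrees are comparable.

\begin{prop}\label{prop:bounded}
For every $\kappa\ge1$ there is $C_0$ such that the following holds for large $n$. Let $d\le n$ be an integer with $q\ge C_0p$ and $\lambda\ge C_0\log(\ee+pn/d)$. Then the probability that $G_{n,p}$ has a $\theta$-free subgraph with maximum degree at most $d$ and at least $nd/\kappa$ edges is at most $\exp(-n\log^2n)$.
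\end{prop}

Let $\Pi(\Omega,m)$ be the probability that $G_{n,p}\cap\Omega$ has a $\theta$-free subgraph with $m$ edges and maximum degree at most $d$. Clearly
\begin{equation}\label{eq:trivial}
\Pi(\Omega,m)\le(\ee p|\Omega|/m)^m.
\end{equation}
Put $m_0=\lceil nd/\kappa\rceil$. A \emph{state} is a triple $(\Omega,m,\omega)$ with
\[|\Omega|\le\omega nd/p,\qquad\ee\le\omega\le n^2,\qquad m_0/2\le m\le m_0,\qquad\Pi(\Omega,m)\ge\ee^{-m}.\]
As before, $g=\log\omega$. Fix a constant $C_*\ge1$ so large that $\lambda\ge g\delta^{-C_*}$ implies $\Lambda\le\delta^{3r}\lambda$ in Proposition~\ref{prop:entropy}. Call $\delta$ \emph{suitable} if $\lambda\ge g\delta^{-C_*}$ and $(3\log n)^{-C_*-1}\le\delta\le\delta_1$, where $\delta_1=\delta_1(a,b,\kappa)$ is a small constant. For suitable $\delta$, the parameters given by Proposition~\ref{prop:entropy} satisfy \eqref{eq:standing}.

\begin{lem}\label{lem:shrink}
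Let $(\Omega,m,\omega)$ be a state, let $\Pi=\Pi(\Omega,m)$, and let $\delta$ be suitable.
\begin{itemize}
\item[(a)] There are $\Omega'$ and $m'=m-O(\delta m)$ with $|\Omega'|\le(g/\delta)^{O(1)}nd/q$ and
\[\Pi(\Omega',m')\ge\Pi\exp\big(-O(\delta^2m\log(\omega/\delta))\big).\]
\item[(b)] If $\lambda\le L$, $g\ge(\log\log n)^3$ and $\Pi\ge\ee^{-\delta m}$, then there are $\Omega'$ and $m'=m-O(\delta m)$ with $|\Omega'|\le\sqrt\omega\,nd/p$ and $\Pi(\Omega',m')\ge\Pi\exp(-2n^{1-c}d)$, where $c$ is as in Proposition~\ref{prop:structure}.
\end{itemize}
\end{lem}

\begin{proof}
Condition on the event defining $\Pi$, and let $G$ be a subgraph witnessing it, chosen by a fixed rule. Then $\Pr[G=G_0]\le p^m/\Pi\le(\ee p)^m$, so Proposition~\ref{prop:entropy} applies. Let $T$ and $A_T$ be as given there.

Suppose that we assign to each $T$ a graph $\Omega(T)$ disjoint from $T$. In the unconditioned $G_{n,p}$, the edges of $T$ and of $\Omega(T)$ appear independently. A union bound over $T$ therefore gives, for any $m'$,
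\begin{equation}\label{eq:union}
\Pi\cdot\Pr\big[|G\cap\Omega(T)|\ge m'\big]\le\binom{|\Omega|}{i}p^i\max_T\Pi(\Omega(T),m')\le\ee^{O(\delta^2m\log(\omega/\delta))}\max_T\Pi(\Omega(T),m').
\end{equation}
We also use the following consequence of Markov's inequality. If $A_T$ has weight $O(\delta m)$ outside some graph, then with probability at least $1/2$ given $T$, that graph contains $m-O(\delta m)$ edges of $G$.

For (a), let $\Omega(T)$ consist of the edges of $A_T$ with weight at least $q\delta^{2b}(CR)^{1-b}$. There are at most $(g/\delta)^{O(1)}nd/q$ of them. By Proposition~\ref{prop:entropy} and Corollary~\ref{cor:light}, with probability at least $1/2$ they carry all but $O(\delta m)$ of the weight. So the probability in \eqref{eq:union} is at least $1/4$ for some $m'=m-O(\delta m)$, and (a) follows.

For (b), put $K=\omega^\zeta$, where the constant $\zeta=\zeta(a,b)>0$ is so small that $K\le n^c$ and $K^C\le\sqrt\omega$, with $c,C$ as in Proposition~\ref{prop:structure}. Our assumption on $g$ gives $K\ge L\ge(\ee/\delta)^2$. Let $\Omega^+(T)$ consist of the edges of $A_T$ with weight greater than $Kq$. Since $q\ge p$, there are at most $m/(Kp)$ of them. By \eqref{eq:trivial} and \eqref{eq:union},
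\[\Pr\big[|G\cap\Omega^+(T)|\ge\delta m\big]\le\ee^{\delta m}\,\omega^{O(\delta^2m)}\,\omega^{-\zeta\delta m/2}\le\delta,\]
provided $\delta_1$ is small. So the weight of $A_T$ on $\Omega^+(T)$ has mean at most $2\delta m$, and it is at most $8\delta m$ with probability at least $3/4$.

By Propositions~\ref{prop:entropy} and~\ref{prop:structure}, with probability at least $1/2$ some member of $\cS$ carries all but $O(\delta m)$ of the weight of $A_T$. Hence some fixed $\Omega'\in\cS$ contains $m'=m-O(\delta m)$ edges of $G$ with probability at least $1/(4|\cS|)$. Thus $\Pi(\Omega',m')\ge\Pi/(4|\cS|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Suppose that $\Pi(K_n,m_0)>\exp(-n\log^2n)$. Put $Q=q/p\ge C_0$ and $\omega_0=\ee+pn/d$, and take $C_0$ large in terms of $\delta_1$. Start from the state $(K_n,m_0,\omega_0)$. While $\omega>Q$, pass to a state with $\sqrt\omega$ in place of $\omega$ as follows.
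\begin{itemize}
\item If $\lambda<g^{C_*+1}$, apply Lemma~\ref{lem:shrink}(b) with $\delta=(g/\lambda)^{1/C_*}$.
\item Otherwise apply Lemma~\ref{lem:shrink}(a) with $\delta=1/g$. This gives $|\Omega'|\le g^{O(1)}nd/q\le\sqrt\omega\,nd/p$, and decreases $\log\Pi$ by $O(\delta m)$.
\end{itemize}
In both cases $\delta$ is suitable, because $g/\lambda\le1/C_0$ and $\log C_0\le g\le2\log n$.

We check the other hypotheses of (b). If any step is taken, then $\omega_0^2>Q\cdot pn/d=d^{b-1}\ge n^{1/r}$, so $\lambda\ge\log n$. In a step of the first kind we therefore have $g>(\log n)^{1/(C_*+1)}$ and $\lambda\le L$. Since $g$ decreases, all such steps come first, and there are $O(\log\log n)$ of them. During these steps
\[-\log\Pi\le n\log^2n+O(n^{1-c}d\log\log n)\le\delta m.\]

The values of $\delta$ form one geometric progression for each kind of step, so their sum is $O(\delta_1)$. Hence $m$ stays above $m_0/2$ and $\Pi$ stays above $\ee^{-m}$, and we do obtain a state at each step.

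We end at a state with $\omega\le Q$. Apply Lemma~\ref{lem:shrink}(a) once more, with $\delta=\delta_1$. For $\delta_1$ small and $C_0$ large this gives $m'\ge m/2$ and
\[\Pi(\Omega',m')\ge\ee^{-m}(Q/\delta_1)^{-O(\delta_1^2m)}\ge Q^{-m/8}.\]
On the other hand $\ee p|\Omega'|/m'\le(\delta_1^{-1}\log Q)^{O(1)}/Q\le Q^{-1/2}$, so \eqref{eq:trivial} gives $\Pi(\Omega',m')\le Q^{-m/4}$. This is a contradiction.
\end{proof}

We need two published results. The first is the Erd\H{o}s--Simonovits regularization lemma, in the form given by Jiang and Seiver. The second extends a theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi.

\begin{lem}[\cite{JS}]\label{lem:JS}
For $0<\alpha<1$ there are $\kappa,c'>0$ such that the following holds for $n$ large in terms of $\alpha$ and all $z\ge1$. Every $n$-vertex graph with at least $zn^{1+\alpha}$ edges has a subgraph with $N\ge n^{c'}$ vertices and at least $\frac25zN^{1+\alpha}$ edges, whose maximum degree is at most $\kappa$ times its minimum degree.
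\end{lem}

\begin{lem}[Duke, Lefmann and R\"odl~\cite{DLR}]\label{lem:DLR}
Let $r\ge3$ and let $t$ be large in terms of $r$. Suppose that an $r$-uniform hypergraph on $N$ vertices has maximum degree at most $t^{r-1}$, and that no two hyperedges share two vertices. Then it has an independent set of size $\Omega_r\big((N/t)(\log t)^{1/(r-1)}\big)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y=p/p_0\ge1$ and $\alpha=\frac{a-1}{r-1}<\frac1b$, so that $p_0n=n^\alpha$. Put
\[d_*=(pn)^{1/b}+n^\alpha(\log2y)^{1/(r-1)}.\]
Up to a constant factor, the first term dominates for $p\ge p_1$ and the second for $p\le p_1$.

\emph{Upper bound.} Suppose that $G_{n,p}$ has a $\theta$-free subgraph with at least $Mnd_*$ edges, where $M$ is a large constant. Apply Lemma~\ref{lem:JS} with $z=Md_*/n^\alpha$. We obtain a $\theta$-free graph on $N\ge n^{c'}$ vertices with maximum degree $d\ge\frac12zN^\alpha$ and at least $Nd/(2\kappa)$ edges. Since $b\alpha<1$,
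\[\frac{d^b}N\ge(z/2)^bn^{b\alpha-1}\ge(M/2)^bp,\qquad\frac{d^{r-1}}{N^{a-1}}\ge(M/2)^{r-1}\log2y.\]
Also $pN/d\le y$ and $\log(\ee+y)\le2\log2y$. So Proposition~\ref{prop:bounded} applies, with $N$ and $2\kappa$ in place of $n$ and $\kappa$. Summing over $N$, $d$ and the vertex set, the probability of this event is at most $\sum_{N\ge n^{c'}}n^{N+1}\exp(-N\log^2N)=o(1)$.

\emph{Lower bound from the second term.} We follow the approach of \cite{KKS}. By monotonicity we may assume $y\le n^\varepsilon$ for a small constant $\varepsilon>0$. The expected number of copies of $\theta$ is $\Theta(y^{r-1}pn^2)$.

Every proper subgraph $J\subset\theta$ with at least two edges satisfies $n^{v(J)}p^{e(J)}\ge n^{\alpha/a}pn^2$. Indeed, it suffices to check this at $p=p_0$. With $d=n^\alpha$, the left side is at least $nd^2$ if $J$ is a forest. If $J$ contains $j\ge2$ complete paths, it is at least $nd\cdot d^{b-1}q^{j-1}$, and \eqref{eq:room} applies.

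It follows that the expected number of pairs of distinct copies sharing at least two edges is $O(y^{2r}n^{-\alpha/a}pn^2)=o(pn^2)$. The usual variance computation also shows that w.h.p.\ there are $O(y^{r-1}pn^2)$ copies. Delete a shared edge from each such pair, and then every edge lying in more than $(My)^{r-1}$ copies, where $M$ is a large constant. W.h.p.\ at least $pn^2/4$ edges remain. Lemma~\ref{lem:DLR} with $t=My$, applied to the hypergraph of remaining copies, gives a $\theta$-free subgraph with $\Omega(p_0n^2(\log2y)^{1/(r-1)})$ edges.

\emph{Lower bound from the first term.} For $a$ large in terms of $b$, Spiro~\cite[Theorem~1.2]{Spi} proved that w.h.p.\ $\ex(G_{n,p},\theta)=\Omega(p^{1/b}n^{1+1/b})$, in a range that includes all $p\ge p_0$. Morris and Saxton~\cite[Section~2.3]{MS} proved the same bound for $C_{2b}$ whenever there are $N$-vertex graphs with girth greater than $2b$ and $\Omega(N^{1+1/b})$ edges. Incidence graphs of generalized polygons provide these for $b\in\{2,3,5\}$ (see \cite{Ben}). As $C_{2b}\subseteq\theta$, this completes the proof.
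\end{proof}

\section{Concluding Remarks}
The only part of the problem left open by Theorem~\ref{thm:main} is the lower bound above $p_1$ when $a$ is small and $b\notin\{2,3,5\}$. The known constructions need an extremal graph that avoids certain homomorphic images of $\theta_{a,b}$ as well as $\theta_{a,b}$ itself. It would be interesting to know whether this is necessary.

\begin{quest}
Does $\ex(n,\theta_{a,b})=\Omega(n^{1+1/b})$ imply that $\ex(G_{n,p},\theta_{a,b})=\Omega(p^{1/b}n^{1+1/b})$ w.h.p.\ for all $p\ge p_1$?
\end{quest}

The proof of Proposition~\ref{prop:entropy} uses nothing about $\theta$ beyond its number of edges, whereas Proposition~\ref{prop:structure} depends heavily on its structure. The natural next case is that of complete bipartite graphs.

\begin{quest}
Let $3\le s\le t$ and $p_0=n^{-\frac{s+t-2}{st-1}}$. Is it true that, for all $p\ge p_0$, w.h.p.
\[\ex(G_{n,p},K_{s,t})=O\Big(p^{1-1/s}n^{2-1/s}+p_0n^2(\log(2p/p_0))^{\frac1{st-1}}\Big)?\]
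\end{quest}

\end{document}
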